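\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Assumption}{Assumption}

\newcommand{\A}{\mathcal A}
\newcommand{\aA}{\alpha_{\mathcal A}}
\newcommand{\Mp}{\mathcal M^+}
\newcommand{\Mm}{\mathcal M^-}
\newcommand{\N}{\mathcal N}

\title[Optimal growth at critical points]{Optimal growth at critical points of solutions to fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal order of vanishing at critical zeros of solutions to $F(x,D^2u)=f(x,u,Du)$, where $|f|\le q(x)|u|^m\min\{1,|Du|^\gamma\}$ and $q$ belongs to weak $L^p$. The exponent $\beta$ predicted by scaling is attained if and only if $\beta<1+\alpha_*$, where $\alpha_*$ is the optimal H\"older exponent for the gradient in the homogeneous theory. The estimate allows coefficients of vanishing mean oscillation and exponents $p$ below the dimension. At the threshold $\beta=1+\alpha_*$ we construct solutions that lose a power of the logarithm. The construction works in every dimension $n\ge2$ and for all ellipticity constants, without knowledge of the value of $\alpha_*$.
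\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how fast a solution of the uniformly elliptic equation
\begin{equation}\label{maineq}
F(x,D^2u)=f(x,u,Du),\qquad |f(x,z,\xi)|\le q(x)|z|^m\min\{1,|\xi|^\gamma\},
\end{equation}
must vanish at a point where $u=|Du|=0$. If $q\in L^p$ with $p>n$, Caffarelli's theory \cite{Caff,CC} gives $u\in C^{1,\delta}_{\rm loc}$ for $\delta<\min\{1-n/p,\alpha_*\}$. Here $\alpha_*\in(0,1]$ is the supremum of the H\"older exponents available for the gradient of solutions to homogeneous equations with constant coefficients. In the plane $\alpha_*=1$, by \cite{Nir}. For $n\ge5$ and a large ellipticity ratio $\alpha_*<1$, by \cite{NV}; see \cite{Kim} for singular solutions in dimension four.

At a critical zero $x_0$ the source is small, and more is true. Scaling suggests the order
\begin{equation}\label{beta}
\beta:=1+\frac{m+1-\frac np}{(1-m-\gamma)_+}\in(1,\infty].
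\end{equation}
For $p>n$ and continuous coefficients, Nascimento, S\'a, Sobral and Teixeira \cite[Theorem 1]{NSST} proved that
\begin{equation}\label{growth}
|u(x)|\le C|x-x_0|^\mu
\end{equation}
for every $\mu<\min\{\beta,1+\alpha_*\}$. Their bootstrap runs through an increasing sequence of exponents and does not reach its limit. The natural question is whether \eqref{growth} holds with $\mu=\min\{\beta,1+\alpha_*\}$.

For $m=\gamma=0$ and $\beta<1+\alpha_*$ the answer is affirmative \cite{T14}. Sharp growth is also known for nonnegative solutions of dead-core problems \cite{T16}. For $F(D^2u)=g\in L^p$ and $\beta\ge1+\alpha_*$, the best upper bounds we know are those of Sobral and Teixeira \cite{ST}. Starting from a homogeneous estimate at the limiting exponent, they lose a power of $|\log r|$ when $\beta>1+\alpha_*$, and a factor $\exp(A\sqrt{|\log r|})$ when $\beta=1+\alpha_*$. They also test optimality on singular profiles related to the Nadirashvili--Vl\u{a}du\c{t} examples, where logarithmic defects appear at the threshold.

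We show that, for weights in weak $L^p$,
\[
\text{\eqref{growth} holds with }\mu=\beta\quad\Longleftrightarrow\quad\beta<1+\alpha_*,
\]
and that \eqref{growth} fails for every $\mu>\min\{\beta,1+\alpha_*\}$. Thus the question above has an affirmative answer below the threshold and a negative one at the threshold. The same statement holds within any closed, scale-invariant family of operators, with the exponent of that family in place of $\alpha_*$.

The affirmative part also enlarges the range of \cite{NSST}. The coefficients need only have vanishing mean oscillation, and the factor $|Du|^\gamma$ is exploited for $p\le n$ as well, where the gradient need not be bounded. As a by-product we obtain the optimal condition for differentiability at zeros. The proof uses Caffarelli's compactness method, with one iteration at the final exponent in place of the bootstrap.

The negative part is more delicate. When $\alpha_*<1$ no extremal solution is explicitly known, and there is no $W^{2,p}$ estimate with which to compute the error made by modifying one. We obtain an extremal solution $U$ by compactness. Its dilations $\theta^{-2}U(\theta x)$ solve the same equation and grow near the origin as $\theta$ decreases. We let $\theta$ decrease slowly with $|x|$ and glue the dilations together by barriers. The source that pays for the gluing must vanish wherever $u$ or $Du$ does, and the barriers are designed for this purpose.

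Two endpoint cases are not settled here. If $\alpha_*<1$ and $\beta>1+\alpha_*$, we do not decide the single exponent $\mu=1+\alpha_*$. Also, at the threshold our weight lies in $L^p$, rather than only in weak $L^p$, just when $p(1-m-\gamma)>1$.

Section \ref{sct prelim} contains the assumptions and the statements. Section \ref{sct sharp} constructs the extremal solution and rules out larger exponents. The estimate is proved in Section \ref{sct reg}, and its failure at the threshold in Section \ref{sct threshold}.

\section{Hypotheses and main results}\label{sct prelim}

\subsection{Preliminary definitions}

Throughout, $n\ge2$, $0<\lambda\le\Lambda$, and $\mathcal M^\pm$ are the Pucci operators with these constants. An operator $G\colon\mathrm{Sym}(n)\to\mathbb R$ is $(\lambda,\Lambda)$-elliptic if
\[
\Mm(M-M')\le G(M)-G(M')\le\Mp(M-M').
\]

We fix a nonempty family $\A$ of $(\lambda,\Lambda)$-elliptic operators with $G(0)=0$, closed under locally uniform limits and under the rescalings $G\mapsto t^{-1}G(t\,\cdot)$, $t>0$. Let $\aA\in(0,1]$ be the supremum of those $\alpha\in(0,1)$ for which an estimate
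\[
\|h\|_{C^{1,\alpha}(B_{3/4})}\le C_\alpha\|h\|_{L^\infty(B_1)}
\]
holds for all $G\in\A$ and all viscosity solutions of $G(D^2h)=0$ in $B_1$. We do not assume that the supremum is attained. For the \emph{full family}, consisting of all such operators, $\aA=\alpha_*$. Other examples are the convex operators, for which $\aA=1$, and a single positively homogeneous operator.

We use $L^s$-viscosity solutions \cite{CCKS}. They include strong $W^{2,s}$ solutions, and for continuous data they are the usual viscosity solutions. Let $p_0=p_0(n,\lambda,\Lambda)\in[n/2,n)$ be Escauriaza's exponent. We need the following facts, in which $s>p_0$.

\begin{itemize}
\item[(F1)] If $v\in C(\overline B_1)$ satisfies $\Mp(D^2v)\ge-|g|$ and $\Mm(D^2v)\le|g|$ in $B_1$, then $\|v\|_{L^\infty(B_1)}\le\|v\|_{L^\infty(\partial B_1)}+C\|g\|_{L^s}$. Moreover, $v$ satisfies interior H\"older estimates in terms of $\|v\|_{L^\infty}+\|g\|_{L^s}$. See \cite{Esc,CCKS,KS}.
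\item[(F2)] Suppose that $F_k(x,D^2v_k)=g_k$ with $F_k$ $(\lambda,\Lambda)$-elliptic, that $v_k\to v$ locally uniformly, and that $F_k(\cdot,D^2\varphi)-g_k\to G(D^2\varphi)-g$ in $L^s$ for every test function $\varphi\in W^{2,s}$. Then $G(D^2v)=g$. See \cite[Theorem 3.8]{CCKS}.
\item[(F3)] Let $G$ be $(\lambda,\Lambda)$-elliptic. If $g$ is bounded and continuous, the Dirichlet problem for $G(D^2v)=g$ in a ball is solvable for continuous boundary data, with interior $C^{1,\delta}$ estimates. If $G(D^2v_1)\ge g_1$ and $G(D^2v_2)\le g_2$ with $g_1,g_2$ continuous, then $\Mp(D^2(v_1-v_2))\ge g_1-g_2$. See \cite{CIL} and \cite[Chapters 5 and 8]{CC}.
\end{itemize}

We write
\[
\nu:=m+\gamma,\qquad L(r):=\log\frac er,\qquad E(v,B):=\min_{\ell\ \rm affine}\|v-\ell\|_{L^\infty(B)},
\]
and we agree that $0^0=1$ and $L^{\infty,\infty}=L^\infty$.

\subsection{Assumptions and results}

\begin{Assumption}\label{A1}
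$F$ is measurable in $x$, each $F(x,\cdot)$ is $(\lambda,\Lambda)$-elliptic, and $|F(x,0)|\le K$.
\end{Assumption}

\begin{Assumption}\label{A2}
There is a nondecreasing function $\omega$ with $\omega(0^+)=0$ such that, for every ball $B_r(y)\subset B_1$, some $G\in\A$ satisfies
\[
\frac1{|B_r|}\int_{B_r(y)}\sup_{M}\frac{|F(x,M)-F(x,0)-G(M)|}{1+\|M\|}\,dx\le\omega(r).
\]
\end{Assumption}

For the full family this holds under the continuity hypothesis of \cite{NSST}, with $G=F(y,\cdot)-F(y,0)$.

\begin{Assumption}\label{A3}
The bound in \eqref{maineq} holds with $m,\gamma\ge0$ and $q\in L^{p,\infty}(B_1)$, where $p_0<p\le\infty$ and $m+1>n/p$.
\end{Assumption}

As in \cite{NSST}, we read the right-hand side as a function of $x$. A \emph{normalized solution} is an a.e.\ differentiable $u\in C(\overline B_1)$, with $|u|\le1$, that solves
\[
F(x,D^2u)=g:=f(\cdot,u,Du)
\]
in the $L^s$-viscosity sense for $p_0<s<\min\{p,n\}$. Only the inequality $|g|\le q|u|^m\min\{1,|Du|^\gamma\}$ matters. Indeed, any such $g$ comes from an $f$ as in \eqref{maineq}, obtained by truncating $g(x)$ at $\pm q(x)|z|^m\min\{1,|\xi|^\gamma\}$. We denote by $\mathcal C(u)$ the set of points where $u$ is differentiable and $u=|Du|=0$.

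\begin{definition}
An exponent $\mu>1$ is \emph{admissible} if \eqref{growth} holds in $B_{1/4}(x_0)$ for every normalized solution and every $x_0\in\mathcal C(u)\cap B_{1/2}$, with a universal constant $C$. Here universal means depending only on $n,\lambda,\Lambda,\A,m,\gamma,p,\mu,K,\omega$ and a bound for $\|q\|_{L^{p,\infty}}$.
\end{definition}

When $p<n$, the estimate requires
\begin{equation}\label{gamma0}
\gamma<\frac{1/p_0-1/p}{1/p_0-1/n}.
\end{equation}
This can always be arranged by decreasing $\gamma$, at the price of a smaller $\beta$. No such restriction is imposed when $p\ge n$.

\begin{theorem}\label{thm reg}
Let Assumptions \ref{A1}--\ref{A3} hold, together with \eqref{gamma0} if $p<n$. Let
\[
1<\mu\le\beta,\qquad \mu<1+\aA.
\]
Then every normalized solution $u$ is differentiable at each of its zeros $x_0\in B_{1/2}$, with $|Du(x_0)|\le C$, and
\begin{equation}\label{main est}
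|u(x)|\le C\big(|Du(x_0)|\,|x-x_0|+|x-x_0|^\mu\big)\quad\text{in }B_{1/4}(x_0),
\end{equation}
where $C$ is universal. In particular, $\mu$ is admissible.
\end{theorem}

The strict inequality $\mu<1+\aA$ cannot be relaxed at the threshold, even for constant coefficients.

\begin{theorem}\label{thm threshold}
Let $m,\gamma,p$ be as in Assumption \ref{A3}, and suppose that $\beta=1+\aA$. Let $0<a<1$ and $0\le b<(1-a)(1-\nu)$. Then there are $G\in\A$ and a normalized solution of $G(D^2u)=f(x,u,Du)$, where $f$ obeys \eqref{maineq} with
\[
q(x)=C|x|^{-n/p}L(|x|)^{-b},
\]
such that $0\in\mathcal C(u)$ and
\begin{equation}\label{log loss}
\limsup_{x\to0}\frac{|u(x)|}{|x|^{\beta}L(|x|)^a}=\infty.
\end{equation}
This weight always belongs to $L^{p,\infty}$. It can be taken in $L^p$ whenever $a<1-\frac1{p(1-\nu)}$.
\end{theorem}

The case $m=\gamma=0$ concerns the classical theory. For all $n,\lambda,\Lambda$, if $1-n/p=\alpha_*$, then some equation $G(D^2u)=g\in L^p$ has a solution that misses $C^{1,\alpha_*}$ by a factor $|\log r|^a$, for any given $a<1-1/p$. So a defect in the threshold estimate of \cite{ST} is unavoidable.

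Proposition \ref{prop sharp} below excludes every $\mu>\min\{\beta,1+\aA\}$. Together with the two theorems, it gives the following statements.

\begin{corollary}\label{cor iff}
Under the assumptions of Theorem \ref{thm reg}, the supremum of the admissible exponents is $\min\{\beta,1+\aA\}$. If $\nu<1$, then $\beta$ is admissible if and only if $\beta<1+\aA$.
\end{corollary}

\begin{corollary}\label{cor source}
Restrict attention to the setting of \cite[Theorem 1]{NSST}: the full family, continuous coefficients, and $q\in L^p$ with $p>n$. The set of exponents $\mu>1$ for which \eqref{growth} holds is
\begin{itemize}
\item[(i)] $(1,\beta]$, if $\beta<1+\alpha_*$;
\item[(ii)] $(1,\beta)$, if $\beta=1+\alpha_*$ and $p(1-\nu)>1$;
\item[(iii)] $(1,2)$, if $\alpha_*=1$, $\beta\ge2$ and $\lambda<\Lambda$.
\end{itemize}
In all other cases it is either $(1,1+\alpha_*)$ or $(1,1+\alpha_*]$.
\end{corollary}

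The condition $p(1-\nu)>1$ in (ii) holds whenever $\nu\le1-1/n$. This covers $\gamma=0$, since $\beta\le2$ then forces $m<1/2$. In the plane, with $\lambda<\Lambda$, items (i) and (iii) give the complete answer.

We also obtain an expansion at zeros that need not be critical.

\begin{corollary}\label{cor zeros}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $0<\sigma\le m+1-n/p$ with $\sigma<\aA$. At every zero $x_0\in B_{1/2}$ of a normalized solution,
\[
|u(x)-Du(x_0)\cdot(x-x_0)|\le C|x-x_0|^{1+\sigma}\quad\text{in }B_{1/4}(x_0).
\]
\end{corollary}

In \cite[Theorem 5]{NSST} this is proved for $p>n(m+1)/(2m+1)$, without the endpoint value of $\sigma$. Our condition $p>n/(m+1)$ is optimal. Indeed, $u=|x|$ satisfies $|G(D^2u)|\le C|x|^{-1-m}|u|^m$ and $|Du|=1$, and $|x|^{-1-m}\in L^{p,\infty}$ when $p\le n/(m+1)$.

\subsection{Scaling properties}\label{sct scaling}

If $F(x,D^2u)=g$, $\ell$ is affine and $r,t>0$, then
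\begin{equation}\label{scaling}
v(x)=\frac{(u-\ell)(y+rx)}{tr^2}\quad\text{solves}\quad t^{-1}F(y+rx,tD^2v)=t^{-1}g(y+rx).
\end{equation}
This preserves the ellipticity constants and the family $\A$. If $t\ge1$, it does not increase the oscillation in Assumption \ref{A2}. Taking $t=1$ shows that $\theta^{-2}U(\theta x)$ solves $G(D^2h)=0$ whenever $U$ does.

It suffices to construct counterexamples in a small ball $B_R$. For small $c>0$ the function $c\,u(Rx)$ is then a normalized solution, with $q$ replaced by a constant multiple of $q(Rx)$.

\section{Sharpness}\label{sct sharp}

Although $\aA$ is defined through uniform estimates, one solution realizes it at one point and at every scale.

\begin{lemma}[Extremal solution]\label{lem extremal}
There are $G\in\A$ and a bounded solution of $G(D^2U)=0$ in $B_1$ such that $0\in\mathcal C(U)$ and
\[
\sup_{B_r}|U|\ge r^{1+\aA}\qquad\text{for all }0<r<1.
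\]
\end{lemma}

\begin{proof}
Suppose first that $\aA=1$. Fix $G\in\A$ and let $M_0=e_1\otimes e_2+e_2\otimes e_1$. By ellipticity there is a Lipschitz function $\tau$, with $\tau(0)=0$, such that $G(tM_0+\tau(t)I)=0$. The polynomials
\begin{equation}\label{Pt}
P_t(x)=t\,x_1x_2+\tfrac12\tau(t)|x|^2,\qquad t\ge0,
\end{equation}
solve $G(D^2P_t)=0$, and $\max_{\partial B_r}|P_t|\ge tr^2/2$. Take $U=P_2$.

Now let $\aA<1$, and choose $\mu_j\in(1+\aA,2)$ decreasing to $1+\aA$. An estimate $E(h,B_r)\le Cr^{\mu_j}E(h,B_1)$, valid for all solutions and all $r$, would give a $C^{1,\mu_j-1}$ estimate by translation and scaling. Hence there are $G_j\in\A$, solutions $h_j\in C(\overline B_1)$ of $G_j(D^2h_j)=0$, and $t_j\in(0,1)$ with
\[
E(h_j,B_{t_j})>j\,t_j^{\mu_j}E(h_j,B_1).
\]
Let $R_j$ minimize the positive continuous function $r^{-\mu_j}E(h_j,B_r)$ on $[t_j,1]$. Then
\[
jR_j^{-\mu_j}E(h_j,B_{R_j})\le jE(h_j,B_1)<t_j^{-\mu_j}E(h_j,B_{R_j}),
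\]
so $t_j/R_j\to0$. Let $\ell_j$ be a best affine approximation of $h_j$ in $B_{R_j}$, and put
\[
U_j(x)=\frac{(h_j-\ell_j)(R_jx)}{E(h_j,B_{R_j})}.
\]
Then $|U_j|\le1$ in $B_1$, and $U_j$ solves a homogeneous equation from $\A$. The choice of $R_j$ gives $E(U_j,B_r)\ge r^{\mu_j}$ for $t_j/R_j\le r\le1$. By (F1) and (F2), a subsequence converges locally uniformly to a solution $U$ of $G(D^2U)=0$, with $G\in\A$. It satisfies $E(U,B_r)\ge r^{1+\aA}$ for all $r<1$. Finally, subtract from $U$ its tangent plane at the origin.
\end{proof}

\begin{proposition}\label{prop sharp}
No exponent $\mu>\min\{\beta,1+\aA\}$ is admissible, even for constant coefficients and $q\in L^p$. For the full family with $\lambda<\Lambda$, the exponent $2$ is not admissible, even for continuous coefficients and $f=0$.
\end{proposition}

\begin{proof}
If $\mu>1+\aA$, use Lemma \ref{lem extremal}. If $\mu>\beta$, then $\nu<1$ and
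\begin{equation}\label{beta identity}
\beta(1-\nu)=2-\gamma-\frac np.
\end{equation}
Take $\mu'\in(\beta,\mu)$, $u=|x|^{\mu'}$ and any $G\in\A$. Then
\[
|G(D^2u)|\le C|x|^{\mu'-2}\le C|x|^{(\mu'-\beta)(1-\nu)-n/p}\,|u|^m\min\{1,|Du|^\gamma\},
\]
and this weight belongs to $L^p$.

The last assertion follows from a classical example. The function $u=x_1x_2L(|x|)^{1/2}$ has $D^2u=L^{1/2}(M_0+O(1/L))$. Hence $\theta:=-\Delta u/\mathrm{tr}(M_0D^2u)$ is continuous near the origin, if we set $\theta(0)=0$. In a small ball, $u$ is a strong solution of $\mathrm{tr}(A(x)D^2u)=0$, where $A=\frac{\lambda+\Lambda}2(I+\theta M_0)$ has eigenvalues in $[\lambda,\Lambda]$.
\end{proof}

\section{$C^{1,\alpha}$ regularity at the scaling exponent}\label{sct reg}

We prove Theorem \ref{thm reg}. Put $\epsilon=\mu-1$ and fix $\alpha\in(\epsilon,\aA)$.

We may assume that $\nu<1$, because decreasing $m$ or $\gamma$ weakens \eqref{maineq} for normalized solutions. If $m\ge1$, replace $(m,\gamma)$ by $(m',0)$ with $m'$ slightly below $1$, and recall that $n/p<2$. If $m<1\le\nu$, replace $\gamma$ by a number slightly below $1-m$. In either case the new value of $\beta$ can be made larger than $\mu$. The hypothesis $\mu\le\beta$ now reads
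\begin{equation}\label{kappa}
m+1-\frac np\ge\epsilon(1-\nu).
\end{equation}

Since $\gamma<1$, condition \eqref{gamma0} now holds for $p\ge n$ too. It says that $\frac1p+\gamma\big(\frac1{p_0}-\frac1n\big)<\frac1{p_0}$. We can therefore fix $s\in(p_0,\min\{p,n\})$, $p'<p$ and $t\in[s,\infty)$ such that
\begin{equation}\label{exponents}
\frac1t>\frac1s-\frac1n,\qquad \frac1{p'}+\frac\gamma t\le\frac1s.
\end{equation}
Moving $F(x,0)$ to the right-hand side, we assume from now on that
\[
F(x,0)=0,\qquad |g|\le K+q|u|^m\min\{1,|Du|^\gamma\}.
\]
In particular $g\in L^s(B_1)$.

\subsection{Decay of the excess}

For $B_r(y)\subset B_1$, set
\[
e(y,r)=\frac{E(u,B_r(y))}r,\qquad \N(y,r)=1+\Big(\frac1{|B_{r/2}|}\int_{B_{r/2}(y)}|g|^s\Big)^{1/s}.
\]

\begin{lemma}[Approximation lemma]\label{lem approx}
There are universal $\rho,r_0\in(0,1/8)$ and $C$ such that, whenever $B_r(y)\subset B_1$ and $r\le r_0$,
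\begin{equation}\label{one step}
e(y,\rho r)\le\rho^\alpha e(y,r)+Cr\N(y,r).
\end{equation}
\end{lemma}

\begin{proof}
Since $\alpha<\aA$, we can fix $\rho$ so that $E(h,B_\rho)\le\frac12\rho^{1+\alpha}$ whenever $|h|\le1$ and $G(D^2h)=0$ in $B_{1/2}$, with $G\in\A$.

We claim that some $\delta\in(0,1)$ has the following property. Suppose that $|v|\le1$ solves $\tilde F(x,D^2v)=\tilde g$ in $B_{1/2}$, where $\tilde F$ is $(\lambda,\Lambda)$-elliptic and $\tilde F(x,0)=0$. Suppose that the $L^s$ average of $\tilde g$ and the mean oscillation of $\tilde F$ about some member of $\A$, both over $B_{1/2}$, are at most $\delta$. Then $E(v,B_\rho)\le\rho^{1+\alpha}$.

Otherwise, take counterexamples $v_k,\tilde F_k,\tilde g_k,G_k$ with $\delta=1/k$. Along a subsequence, $G_k\to G\in\A$ and, by (F1), $v_k\to h$ locally uniformly. For $\varphi\in W^{2,s}$, the difference $\tilde F_k(\cdot,D^2\varphi)-G(D^2\varphi)$ tends to zero in measure and is bounded by $C|D^2\varphi|$. So it tends to zero in $L^s$, and (F2) gives $G(D^2h)=0$. This contradicts the choice of $\rho$.

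Choose $r_0$ with $\omega(r_0)\le\delta$. Let $\ell$ be a best affine approximation of $u$ in $B_r(y)$, and let $T=e(y,r)+\delta^{-1}r\N(y,r)$. Since $T/r\ge\delta^{-1}\N(y,r)\ge1$, the scaling \eqref{scaling} shows that the claim applies to $v(x)=(u-\ell)(y+rx)/(rT)$. Hence $e(y,\rho r)\le\rho^\alpha T$.
\end{proof}

Let $r\le r_0$, $r_k=\rho^kr$ and $e_k=e(y,r_k)$, and let $b_k$ be the slope of a best affine approximation of $u$ in $B_{r_k}(y)$. Comparing consecutive approximations, and evaluating them at $y$, we get
\begin{equation}\label{slopes}
|b_{k+1}-b_k|\le\frac2\rho\,e_k,\qquad \sup_{x\in B_{r_k}(y)}|u(x)-u(y)-b_k\cdot(x-y)|\le2r_ke_k.
\end{equation}
If $\sum_kr_k\N(y,r_k)<\infty$, then $\sum_ke_k<\infty$ by \eqref{one step}. In that case \eqref{slopes} shows that $u$ is differentiable at $y$, that $b_k\to Du(y)$, and that
\begin{equation}\label{potential}
|Du(y)|\le C\Big(\frac{\|u\|_{L^\infty(B_r(y))}}r+\sum_{k\ge0}r_k\N(y,r_k)\Big).
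\end{equation}
This is a version of the potential estimate of \cite{DKM}. It yields \'Swi\k{e}ch's $W^{1,t}$ bounds \cite{Sw}, which we use next to control the source without a pointwise bound for $Du$.

\begin{lemma}\label{lem source}
Let $x_0\in B_{1/2}$, $r\le r_0$ and $\Sigma\ge r^\epsilon$. If $|u|\le r\Sigma$ in $B_r(x_0)$, then
\[
r\N(x_0,r)\le Cr^{\epsilon(1-\nu)}\Sigma^\nu.
\]
\end{lemma}

\begin{proof}
For $\frac12\le\sigma\le1$, put
\[
X(\sigma)=r^{-n/t}\|Du\|_{L^t(B_{\sigma r}(x_0))},\qquad Y(\sigma)=r^{1-n/s}\|g\|_{L^s(B_{\sigma r}(x_0))}.
\]
Let $\sigma<\sigma'\le1$ and $d\le(\sigma'-\sigma)r$. By Young's convolution inequality,
\[
\big\|d\,(\N(\cdot,d)-1)\big\|_{L^t(B_{\sigma r}(x_0))}\le Cd^{\,1+\frac nt-\frac ns}\|g\|_{L^s(B_{\sigma'r}(x_0))}.
\]
The power of $d$ is positive, by \eqref{exponents}. Apply \eqref{potential} with radius $(\sigma'-\sigma)r$ at almost every point of $B_{\sigma r}(x_0)$, and sum the resulting geometric series. Since $r\le\Sigma$, we obtain
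\begin{equation}\label{XY}
X(\sigma)\le\frac{C\Sigma}{\sigma'-\sigma}+CY(\sigma').
\end{equation}
In particular $X(3/4)<\infty$.

Next, $r^{-n/p'}\|q\|_{L^{p'}(B_r(x_0))}\le Cr^{-n/p}$. So H\"older's inequality, \eqref{exponents} and \eqref{kappa} give
\begin{equation}\label{YX}
Y(\sigma)\le Cr+Cr^{\epsilon(1-\nu)}\Sigma^mX(\sigma)^\gamma\le C\Sigma+C\Sigma^{1-\gamma}X(\sigma)^\gamma.
\end{equation}
Since $\gamma<1$, Young's inequality turns \eqref{XY} and \eqref{YX} into
\[
X(\sigma)\le\tfrac12X(\sigma')+\frac{C\Sigma}{\sigma'-\sigma},\qquad\tfrac12\le\sigma<\sigma'\le\tfrac34.
\]
The standard absorption lemma \cite[Lemma 6.1]{Giu} yields $X(1/2)\le C\Sigma$. Insert this in the first inequality of \eqref{YX}, and use $r\le r^\epsilon\le r^{\epsilon(1-\nu)}\Sigma^\nu$.
\end{proof}

\subsection{Closing the iteration}

\begin{proof}[Proof of Theorem \ref{thm reg}]
Let $u(x_0)=0$. We use the notation above with $y=x_0$ and $r_k=\rho^kr_0$, and we set $Z_k=2e_k+|b_k|$. By \eqref{slopes}, $|u|\le r_kZ_k$ in $B_{r_k}(x_0)$. Lemmas \ref{lem approx} and \ref{lem source} give
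\begin{equation}\label{recursion}
e_{k+1}\le\rho^\alpha e_k+C\phi_k,\qquad \phi_k:=r_k\N(x_0,r_k)\le Cr_k^{\epsilon(1-\nu)}(Z_k+r_k^\epsilon)^\nu.
\end{equation}

\emph{Step 1: differentiability.} Let $Z_k'=|b_k|+\frac{2}{\rho(1-\rho^\alpha)}e_k$, so that $Z_k'\ge Z_k$. By \eqref{slopes} and \eqref{recursion},
\[
Z'_{k+1}\le Z'_k+C\phi_k\le Z'_k+Cr_k^{\epsilon(1-\nu)}(1+Z'_k).
\]
As $Z'_0\le C$ and $\sum r_k^{\epsilon(1-\nu)}<\infty$, the sequence $Z_k'$ is universally bounded. Hence $\sum\phi_k<\infty$. It follows that $u$ is differentiable at $x_0$, that $b_k\to Du(x_0)$, and that $|Du(x_0)|\le C$.

\emph{Step 2: growth.} Fix $\tau>|Du(x_0)|$ and define
\[
J=\sup_k\frac{Z_k}{\tau+r_k^\epsilon},\qquad \psi_k=r_k^{\epsilon(1-\nu)}(\tau+r_k^\epsilon)^\nu.
\]
By Step 1, $J$ is finite. Moreover,
\[
\phi_k\le C(1+J)^\nu\psi_k,\qquad \rho^\epsilon\le\frac{\psi_{k+1}}{\psi_k}\le\rho^{\epsilon(1-\nu)},\qquad r_k^\epsilon\le\psi_k\le\tau+r_k^\epsilon.
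\]
Thus \eqref{recursion} gives
\[
\frac{e_{k+1}}{\psi_{k+1}}\le\rho^{\alpha-\epsilon}\frac{e_k}{\psi_k}+C(1+J)^\nu.
\]
Since $\alpha>\epsilon$ and $e_0\le C\psi_0$, we obtain $e_k\le C(1+J)^\nu\psi_k$. Summing the increments in \eqref{slopes} from $k$ to infinity gives $|b_k-Du(x_0)|\le C(1+J)^\nu\psi_k$. Therefore
\[
J\le1+C(1+J)^\nu,
\]
with $C$ independent of $\tau$. As $\nu<1$, this bounds $J$ universally. Letting $\tau\downarrow|Du(x_0)|$, we conclude that
\[
|u|\le Cr_k\big(|Du(x_0)|+r_k^\epsilon\big)\quad\text{in }B_{r_k}(x_0),\qquad k\ge0.
\]
This proves \eqref{main est} for $|x-x_0|<r_0$. For the remaining $x$ it follows from $|u|\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor zeros}]
Theorem \ref{thm reg} with $\gamma=0$ shows that $u$ is differentiable at $x_0$ and $|u|\le C|x-x_0|$. Hence
\[
r\N(x_0,r)\le C(r+r^{m+1-n/p})\le Cr^\sigma.
\]
Lemma \ref{lem approx} with $\alpha\in(\sigma,\aA)$ gives $e_k\le Cr_k^\sigma$, and \eqref{slopes} finishes the proof.
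\end{proof}

\section{Loss of regularity at the threshold}\label{sct threshold}

In this section $\nu<1$, the operator $G$ is $(\lambda,\Lambda)$-elliptic with $G(0)=0$, and
\[
\Theta(z,\xi):=\min\{1,|z|\}^m\min\{1,|\xi|\}^\gamma.
\]

\subsection{Local barriers}

Near any solution $h$ we construct a supersolution that lies below $h$ in the middle of a ball and above $h$ on its boundary. Its source has to vanish where $\Theta$ does. It is important that the constants depend on the size of $h$ only through an arbitrarily small power.

\begin{lemma}\label{lem well}
For each $\varepsilon>0$ there are $c,Q>0$, depending only on $n,\lambda,\Lambda,m,\gamma,\varepsilon$, with the following property. Let $G(D^2h)=0$ and $|h|\le A$ in $B_5$, where $A\ge1$. Then there are an open ball $D$ with $B_{1/4}\subset D\Subset B_5$ and a function $W\in C^1(\overline D)$ such that
\begin{gather*}
|W-h|\le1\ \text{ in }\overline D,\qquad W\le h\ \text{ in }B_{1/4},\qquad W\ge h+cA^{-\varepsilon}\ \text{ on }\partial D,\\
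G(D^2W)\le QA^\varepsilon\,\Theta(W,DW)\quad\text{in }D\text{, in the viscosity sense.}
\end{gather*}
\end{lemma}

\begin{proof}
Let $\kappa=(n-1)\Lambda/\lambda$ and $k=(2-\gamma)/(1-\gamma)\ge2$. Fix a radial $\phi\in C^2(\mathbb R^n)$, with positive radial derivative away from the origin, such that
\[
\phi=\phi(0)+|x|^k\ \text{ near }0,\qquad\phi=-|x|^{-\kappa}\ \text{ for }|x|\ge1.
\]
The choice of $\kappa$ and the identity $k-2=(k-1)\gamma$ give
\begin{equation}\label{phi}
\Mp(D^2\phi)\le0\ \text{ for }|x|\ge1,\qquad \Mp(D^2\phi)\le C|D\phi|^\gamma\ \text{ for }|x|\le1.
\end{equation}
Let $\psi(x)=\phi(8x)+4^{-\kappa}$. There are constants $0<c_1\le C_1$ such that $\psi\le-c_1$ in $B_{1/4}$, $\psi\ge c_1$ on $\partial B_1$, and $|\psi|\le C_1$ in $\overline B_1$. Put
\[
\tau_1=\frac1{2C_1},\qquad\tau_2=\frac{c_1\tau_1}{2C_1},\qquad\eta=\frac{c_1\tau_2}2.
\]

\emph{Case 1: $\operatorname{osc}_{B_1}h\le\eta$.} In $B_{1/8}$, the function $-\tau_i\psi$ takes values in $[c_1\tau_i,C_1\tau_i]$. These two intervals are at distance $c_1\tau_1/2$ from each other. So for one of the two indices, the function
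\[
W=h(0)+\tau_i\psi
\]
satisfies $|W|\ge c_1\tau_1/4$ in $B_{1/8}$. By \eqref{phi}, $G(D^2W)\le C\,\Theta(W,DW)$ in $D=B_1$. Also $|W-h|\le\frac12+\eta\le1$ in $\overline B_1$, while $W-h\le-\eta$ in $B_{1/4}$ and $W-h\ge\eta$ on $\partial B_1$.

\emph{Case 2: $\operatorname{osc}_{B_1}h>\eta$.} We first find a ball in which neither $h$ nor $Dh$ is small. Let $j=(\kappa+1+m)/\varepsilon$, and let $z$ maximize $(\frac32-|x|)^j|Dh(x)|$ over $\overline B_{3/2}$. Write $d=\frac32-|z|$ and $P=|Dh(z)|$. Since $\max_{\overline B_1}|Dh|\ge\eta/2$, we have $d^jP\ge2^{-j-1}\eta$. Also $P\le CA$, by the interior gradient estimate. Hence
\[
P\ge c,\qquad d\ge cA^{-1/j}.
\]
By maximality, $|Dh|\le2^jP$ in $B_{d/2}(z)$. Apply the $C^{1,\delta}$ estimate to $h-h(z)$ in this ball. It gives a radius $\varrho=c_2d\le d/32$, with $c_2$ independent of $h$, such that
\[
|Dh-Dh(z)|\le P/4\quad\text{in }B_{8\varrho}(z).
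\]
The values of $h$ at the points $z\pm4\varrho Dh(z)/P$ differ by at least $6P\varrho$. So $|h|\ge3P\varrho$ at one of them, which we call $z'$. Then $|z'|<3/2$ and
\[
|h|\ge P\varrho,\qquad|Dh|\ge\tfrac34P\qquad\text{in }B_\varrho(z').
\]

Set $D=B_3(z')$ and
\[
W=h+\tau\varrho\Psi,\qquad\Psi(x)=\phi\Big(\frac{x-z'}\varrho\Big)+\Big(\frac\varrho2\Big)^\kappa.
\]
We have $|\Psi|+\varrho|D\Psi|+\varrho^2|D^2\Psi|\le C$. Since $P\ge c$, we can fix a small $\tau>0$, independent of $h$, so that $|W-h|\le1$ in $\overline D$, and so that $|W|\ge c\varrho$ and $|DW|\ge c$ in $B_\varrho(z')$.

The function $\Psi$ is negative in $B_2(z')\supset B_{1/4}$ and equals $(2^{-\kappa}-3^{-\kappa})\varrho^\kappa$ on $\partial D$. Thus $W\le h$ in $B_{1/4}$, and $W\ge h+c\varrho^{\kappa+1}$ on $\partial D$. Finally,
\[
G(D^2W)\le\tau\varrho\,\Mp(D^2\Psi).
\]
The right-hand side is nonpositive outside $B_\varrho(z')$. Inside that ball it is at most $C\varrho^{-1}\le C\varrho^{-1-m}\Theta(W,DW)$. Since $\varrho\ge cA^{-1/j}$, the choice of $j$ gives the stated bounds.
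\end{proof}

\subsection{Gluing solutions across scales}

We now show that a function which is locally close to solutions of the homogeneous equation is close to a solution of \eqref{maineq}. Only $L^\infty$ closeness is required.

\begin{proposition}\label{prop glue}
Let $0<\sigma'<\sigma\le1$. Let $V$ be continuous near the origin, with $|V(x)|\le C_0|x|^\beta L(|x|)$. Suppose that for each small $y\ne0$ there is a solution of $G(D^2h_y)=0$ in $B_{|y|/2}(y)$ such that
\begin{equation}\label{pseudo}
|V-h_y|\le C_0|y|^\beta L(|y|)^{-\sigma}\quad\text{in }B_{|y|/2}(y).
\end{equation}
Set $q(x)=|x|^{-n/p}L(|x|)^{-\sigma'(1-\nu)}$. Then, for some $R>0$, there is a solution $u\in C(\overline B_R)\cap C^1(B_R\setminus\{0\})$ of $G(D^2u)=g$ in $B_R$ with
\[
|u(x)-V(x)|\le|x|^\beta L(|x|)^{-\sigma'},\qquad|g|\le q\,\Theta(u,Du).
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ with $11\varepsilon<(\sigma-\sigma')(1-\nu)$. The radius $R$ will be decreased finitely many times.

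\emph{Step 1: rescaled barriers.} For $0<|y|\le R$, write $r=|y|$, $L=L(r)$, and
\[
d_y=rL^{-3\varepsilon},\qquad H_y=r^\beta L^{-\sigma+3\varepsilon}.
\]
For small $R$ we have $H_y\le d_y\le r/10$, because $\beta>1$. The function
\[
h(x)=2+H_y^{-1}h_y(y+d_yx)
\]
solves a rescaled homogeneous equation in $B_5$, and $|h|\le2+CL^{1+\sigma-3\varepsilon}\le L^2$. Apply Lemma \ref{lem well} with $A=L^2$ and scale back. We obtain a ball $D_y$, with $B_{d_y/4}(y)\subset D_y\Subset B_{5d_y}(y)$, and $W_y\in C^1(\overline D_y)$ such that
\begin{equation}\label{wells}
\begin{aligned}
H_y\le W_y-h_y&\le3H_y&&\text{in }\overline D_y,\\
W_y-h_y&\le2H_y&&\text{in }B_{d_y/4}(y),\\
W_y-h_y&\ge(2+cL^{-2\varepsilon})H_y&&\text{on }\partial D_y.
\end{aligned}
\end{equation}
Since $H_y\le d_y\le1$, the differential inequality becomes
\begin{align*}
G(D^2W_y)&\le QL^{2\varepsilon}\frac{H_y}{d_y^2}\,\Theta\Big(\frac{W_y}{H_y},\frac{d_yDW_y}{H_y}\Big)\\
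&\le QL^{2\varepsilon}H_y^{1-\nu}d_y^{\gamma-2}\,\Theta(W_y,DW_y).
\end{align*}
By \eqref{beta identity}, the last coefficient is at most $Qr^{-n/p}L^{-\sigma(1-\nu)+11\varepsilon}$. Hence, for small $R$,
\begin{equation}\label{super}
G(D^2W_y)\le q\,\Theta(W_y,DW_y)\quad\text{in }D_y.
\end{equation}
Moreover, \eqref{pseudo} says that $|V-h_y|\le C_0L^{-3\varepsilon}H_y$. Together with \eqref{wells}, this gives
\begin{equation}\label{above}
0<W_y(x)-V(x)\le4H_y\le|x|^\beta L(|x|)^{-\sigma'}\quad\text{in }\overline D_y.
\end{equation}

\emph{Step 2: global barriers.} Cover each dyadic shell of $\overline B_R\setminus\{0\}$ by finitely many balls $B_{d_y/4}(y)$ centered in that shell. Let $\mathcal Y$ be the set of all the centers, and define
\[
\overline u(x)=\min\{W_y(x):y\in\mathcal Y,\ x\in\overline D_y\},\qquad\overline u(0)=0.
\]
The family $\{\overline D_y\}_{y\in\mathcal Y}$ is locally finite away from the origin.

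We claim that the minimum at $x$ is never attained by a $W_y$ with $x\in\partial D_y$. Indeed, choose $y'\in\mathcal Y$ with $x\in B_{d_{y'}/4}(y')$. Then $|y-y'|\le Cd_y$. With $L=L(|y|)$, the definition of $H_y$ and \eqref{pseudo} give
\[
|H_y-H_{y'}|+|h_y(x)-h_{y'}(x)|\le CL^{-3\varepsilon}H_y.
\]
By \eqref{wells},
\[
W_y(x)-W_{y'}(x)\ge(cL^{-2\varepsilon}-CL^{-3\varepsilon})H_y>0
\]
for small $R$, which proves the claim. Consequently, near each $x\ne0$, the function $\overline u$ is the minimum of the finitely many $W_y$ for which $x$ lies in the open ball $D_y$. In view of \eqref{above}, $\overline u$ is continuous on $\overline B_R$.

The same construction, applied to $-V$ and the operator $-G(-M)$, gives a lower barrier $\underline u$. Thus
\begin{equation}\label{sandwich}
\underline u<V<\overline u,\qquad\max\{\overline u-V,V-\underline u\}\le|x|^\beta L(|x|)^{-\sigma'}\qquad\text{in }\overline B_R\setminus\{0\}.
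\end{equation}

\emph{Step 3: a truncated equation.} We follow the classical method of ordered barriers. For $x\ne0$, let $\pi=\pi(x,z)$ be the point of $[\underline u(x),\overline u(x)]$ nearest to $z$, and put
\[
\mathcal H(x,z,\xi)=q(x)\,\frac{2\pi-\overline u(x)-\underline u(x)}{\overline u(x)-\underline u(x)}\,\Theta(\pi,\xi)+\frac{\arctan(z-\pi)}{|x|}.
\]
This function is continuous for $x\neq0$, and $|\mathcal H|\le q+2/|x|$. Fix $s\in(p_0,\min\{p,n\})$. Then $q+2/|x|\in L^s(B_R)$. Consider the closed convex set
\[
\mathcal K=\{g\in L^s(B_R):|g|\le q+2/|x|\}.
\]

For bounded continuous $g\in\mathcal K$, let $u_g$ solve $G(D^2u_g)=g$ in $B_R$ with $u_g=V$ on $\partial B_R$. By (F1) and (F3), the map $g\mapsto u_g$ is Lipschitz from $L^s$ to $C(\overline B_R)$, so it extends by density to $\mathcal K$. By (F2), the extension still solves the equation, for every $s$ in the indicated range. By (F3), the functions $u_g$ are bounded in $C^{1,\delta}_{\rm loc}(B_R\setminus\{0\})$, uniformly over $\mathcal K$.

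Dominated convergence now shows that $g\mapsto\mathcal H(\cdot,u_g,Du_g)$ is a continuous map of $\mathcal K$ into itself with precompact image. Schauder's theorem provides a fixed point $g$. We write $u=u_g$, and note that $g$ is continuous in $B_R\setminus\{0\}$.

\emph{Step 4: the truncation is inactive.} Suppose that $u-\overline u$ has a positive maximum over $\overline B_R$, attained at $x_1$. Since $u=V$ on $\partial B_R$, the point $x_1$ is interior.

If $x_1\ne0$, choose $y\in\mathcal Y$ with $x_1\in D_y$ and $W_y(x_1)=\overline u(x_1)$. Then $u-W_y$ has a local maximum at $x_1$, so $Du(x_1)=DW_y(x_1)$. The definition of $\mathcal H$ gives
\[
g(x_1)>q(x_1)\,\Theta(W_y(x_1),DW_y(x_1)).
\]
By continuity, \eqref{super} and (F3), we have $\Mp(D^2(u-W_y))\ge c>0$ near $x_1$. This is impossible at a local maximum.

If $x_1=0$, then $u-\overline u\ge u(0)/2>0$ near the origin, and so $g\ge c/|x|$ there. Comparison with a paraboloid in $B_r$ yields $\max_{\partial B_r}u\ge u(0)+c'r$ for all small $r$. On the other hand, $u\le u(0)+\overline u=u(0)+o(r)$ on $\partial B_r$, since $\beta>1$. This is again a contradiction.

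Hence $u\le\overline u$, and symmetrically $u\ge\underline u$. Therefore $\pi(x,u(x))=u(x)$ and $|g|\le q\,\Theta(u,Du)$. The bound for $u-V$ follows from \eqref{sandwich}.
\end{proof}

\subsection{Slow dilation of the extremal solution}

\begin{proof}[Proof of Theorem \ref{thm threshold}]
Write $\alpha=\aA$, so that $\beta=1+\alpha$. Choose $a'\in(a,1)$ and $\sigma'\in(0,1-a')$ with $b\le\sigma'(1-\nu)$. It is enough to find $G\in\A$, a continuous function $V$, and solutions $h_y$ of $G(D^2h_y)=0$ such that, for small $x$ and $y$,
\begin{equation}\label{goal}
\begin{gathered}
|V(x)|\le C|x|^\beta L(|x|)^{a'},\qquad\limsup_{x\to0}\frac{|V(x)|}{|x|^\beta L(|x|)^a}=\infty,\\
|V-h_y|\le C|y|^\beta L(|y|)^{a'-1}\quad\text{in }B_{|y|/2}(y).
\end{gathered}
\end{equation}
Indeed, Proposition \ref{prop glue} with $\sigma=1-a'$ then gives a solution with $|u-V|\le|x|^\beta$. It satisfies $0\in\mathcal C(u)$ and \eqref{log loss}, and it can be normalized as in Section \ref{sct scaling}.

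If $\alpha=1$, take any $G\in\A$ and use the polynomials \eqref{Pt}:
\[
V(x)=P_{L(|x|)^{a'}}(x),\qquad h_y=P_{L(|y|)^{a'}}.
\]
Then \eqref{goal} holds because $P_t$ depends on $t$ in a Lipschitz way and $\max_{\partial B_r}|P_t|\ge tr^2/2$.

Suppose now that $\alpha<1$, and let $G$ and $U$ be given by Lemma \ref{lem extremal}. Put
\[
S(r)=\sup_{B_r}|U|,\qquad a_0=\limsup_{r\to0}\frac{\log\big(r^{-\beta}S(r)\big)}{\log L(r)}.
\]
By that lemma, $a_0\in[0,\infty]$. If $a_0>a$, then $U$ itself satisfies \eqref{log loss}, and the theorem holds with $f=0$.

Assume therefore that $a_0\le a$, and let $\eta=(a'-a)/3$. The definition of $a_0$ and the interior gradient estimate give
\begin{equation}\label{U bound}
|U(x)|+|x||DU(x)|\le C|x|^\beta L(|x|)^{a_0+\eta}
\end{equation}
near the origin. The dilations $U_\theta(x)=\theta^{-2}U(\theta x)$ all solve $G(D^2U_\theta)=0$. Define $\theta(r)$ by
\[
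\theta(r)^{\alpha-1}=L(r)^{a-a_0+2\eta},
\]
and set
\[
V(x)=U_{\theta(|x|)}(x),\qquad h_y=U_{\theta(|y|)}.
\]
The function $\theta$ is a negative power of $L$. Hence $L(r\theta(r))/L(r)\to1$ as $r\to0$, and
\[
|\log\theta(|x|)-\log\theta(|y|)|\le\frac C{L(|y|)}\quad\text{for }x\in B_{|y|/2}(y).
\]
For such $x$, and for $\theta$ between $\theta(|x|)$ and $\theta(|y|)$, the bound \eqref{U bound} gives
\[
|U_\theta(x)|+|\theta\,\partial_\theta U_\theta(x)|\le C\theta^{\alpha-1}|y|^\beta L(|y|)^{a_0+\eta}\le C|y|^\beta L(|y|)^{a'}.
\]
The two upper bounds in \eqref{goal} follow.

It remains to check the lower bound. By the maximum principle,
\[
\max_{\partial B_r}|V|=\theta(r)^{-2}S(r\theta(r)).
\]
The values $r\theta(r)$ fill an interval with left endpoint $0$. By the definition of $a_0$, there is thus a sequence $r\to0$ along which
\[
\max_{\partial B_r}|V|\ge c\,\theta(r)^{\alpha-1}r^\beta L(r)^{a_0-\eta}=c\,r^\beta L(r)^{a+\eta}.
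\]
This completes the proof of \eqref{goal}.

Finally, $|x|^{-n/p}L(|x|)^{-b}$ belongs to $L^p$ if $bp>1$. Such a choice of $b$ is possible when $(1-a)(1-\nu)p>1$.
\end{proof}

\end{document}
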